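\documentclass[a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Mtt}{{\mathbb M}^{3{\times}3}}
\newcommand{\SL}{SL(3)}
\newcommand{\SO}{SO(3)}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\cof}{{\rm cof}\,}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Weff}{W_{\rm eff}}

\title[A finite strain von Mises criterion]
{A finite strain von Mises criterion for crystals\\ with infinite latent hardening}
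\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a three-dimensional rigid-plastic crystal at finite strain, with an arbitrary finite family of slip systems, only one of which may be active at each point. We prove that every volume preserving linear boundary condition is attained by a Lipschitz deformation of this kind if and only if the slip directions span $\R^3$ and the slip plane normals span $\R^3$. In particular this holds for all cubic crystals, and three systems can be enough, whereas five are needed in the linearized theory. The amount of slip can be taken to be constant. We also obtain upper and lower bounds of the same order for the effective dissipation. An example shows that the result applies even when no two slip systems can form a compatible interface.
\end{abstract}

\keywords{crystal plasticity, latent hardening, von Mises criterion, microstructure, rank-one convex hull, convex integration}
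\subjclass[2020]{74C15 (49J45, 74E15, 74N15, 35R70)}

\maketitle
\tableofcontents

\section{Introduction}

A crystal deforms plastically by shearing along finitely many slip systems, each of which consists of a direction $s_i$ and of a plane with normal $m_i$ containing it. A basic question is whether these systems are able to accommodate every volume preserving change of shape. For infinitesimal strains the answer is the criterion of von Mises \cite{Mis} (see also \cite{Gro-Kel}): the symmetric parts of the matrices $s_i\otimes m_i$ must span the five-dimensional space of trace free symmetric matrices.

This criterion presupposes that several systems operate at the same point. In many crystals, however, slip on one system hardens the others, and the sample splits into regions where a single system is active. Ortiz and Repetto \cite{Ort-Rep} described this phenomenon by a nonconvex variational problem at finite strain (see also \cite{Car-Hac-Mie}). When the latent hardening is infinite and the elastic strains are neglected, the deformation $u\colon\Om\to\R^3$ has to satisfy
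\begin{equation}\label{intro1}
\nabla u(x)=R(x)\big(I+\gamma(x)\,s_{i(x)}\otimes m_{i(x)}\big)
\qquad\text{for a.e.\ }x\in\Om\,,
\end{equation}
where $R(x)$ is the rotation of the lattice, $i(x)$ labels the active system, and $\gamma(x)$ is the amount of slip. The question then becomes the following. For which families of slip systems does \eqref{intro1} have a solution with $u(x)=Fx$ on $\partial\Om$, for every matrix $F$ with determinant one?

In the geometrically linear theory Conti and Ortiz \cite{Con-Ort} proved that, for fcc and bcc crystals, the single slip constraint disappears after relaxation. At finite strain the case of one system was solved by Conti and Theil \cite{Con-The}. Planar problems with two or three systems are studied in \cite{Alb-Con-Dol}, \cite{Con-Dol}, and \cite{Con-Dol-Kre}; it is known that in the plane two systems with different directions generate all matrices with determinant one by lamination (see \cite{Eng-Kre} and the references therein). To our knowledge the three-dimensional problem has remained open, even for the fcc and bcc families. The planar arguments do not extend to it. Indeed, any two planar strains with the same determinant can meet along an interface, while in space this happens only on a hypersurface, and there are families in which no two systems are compatible.

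In this paper we answer the question for an arbitrary family. The main result (Theorem~\ref{main}) states that every $F$ with $\det F=1$ is attained if and only if
\begin{equation}\label{intro2}
{\rm span}\{s_1,\dots,s_k\}={\rm span}\{m_1,\dots,m_k\}=\R^3\,.
\end{equation}
The solutions are Lipschitz continuous, and $\gamma(x)$ can be any constant larger than a fixed multiple of $\|F\|+\|F^{-1}\|$. Condition \eqref{intro2} is much weaker than that of von Mises. It is satisfied by every cubic crystal, including rock salt, which has only two independent systems in the linear sense.

The necessity of \eqref{intro2} is elementary. To prove the sufficiency we study the limit $\gamma\to+\infty$ (Section~\ref{sec:limit}). After a rescaling the group of rotations degenerates into a triangular group, by a contraction in the sense of \cite{Ino-Wig}. A strain is then described by two orthogonal vectors $(\ell,p)$, each defined up to a sign, and the $i$-th slip system corresponds to $(\pm m_i,\pm s_i)$. Rank-one lines become straight lines contained in the cone $\{\ell\cdot p=0\}$. In this geometry it is easy to find the hull of an \emph{open} set. One component can be cancelled by mixing two states at infinity which differ only by its sign, a device used for a convex envelope in \cite[Lemma~3.3]{DM-DeS-Mor-Mor}. After this the two components are convexified separately, and \eqref{intro2} shows that the hull contains a whole ball (Proposition~\ref{limithull}).

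The states allowed by \eqref{intro1} do not form an open set. In Section~\ref{sec:main} we produce open sets next to them, by mixing them with a small proportion of matrices taken from the ball that we want to reach. Hence every matrix in the ball is a laminate of single slip states and of a remainder of small mass which lies again in the ball. As in Tartar's example of four matrices \cite{Tar}, the remainder is eliminated by iteration. Exact solutions are then provided by the convex integration theorem of M\"uller and \v Sver\'ak \cite{Mul-Sve}. For another three-dimensional problem of this type, the three compatible wells of the cubic to tetragonal transformation, a hull with nonempty interior and Lipschitz solutions were obtained in \cite{Dol-Kir} and \cite{Con-Dol-Kir}.

At the end of Section~\ref{sec:main} we extend the result to polycrystals, and we prove that the effective dissipation is comparable to $\max\{\|F\|,\|F^{-1}\|\}-1$, for small as well as for large strains. We do not compute this function exactly, nor do we describe the attainable matrices when \eqref{intro2} fails. Section~\ref{sec:ex} discusses cubic and hexagonal crystals, and a family of three pairwise incompatible systems.

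\section{Notation and preliminary results}

\subsection{Mathematical preliminaries}
The canonical basis of $\R^3$ is $e_1,e_2,e_3$, and $(a\otimes n)x:=(n\cdot x)a$. On the space $\Mtt$ of $3{\times}3$ matrices we use both the Euclidean norm $|\cdot|$ and the operator norm $\|\cdot\|$. Subsets of the eight-dimensional manifold $\SL:=\{F\in\Mtt:\det F=1\}$ are called open if they are relatively open. For $F\in\SL$ we have $\cof F=F^{-T}$, and we set
\begin{equation}\label{defM}
M(F):=\max\{\|F\|,\|F^{-1}\|\}\ge1\,.
\end{equation}

\medskip
\noindent{\bf Rank-one segments and hulls.}
Let $\NN:=\{a\otimes n: a,n\in\R^3,\ a\cdot n=0\}$. If $N\in\NN$, then $I+N\in\SL$ and $(I+N)^{-1}=I-N$. Since $\det(I+a\otimes n)=1+a\cdot n$, two matrices $A,B\in\SL$ satisfy ${\rm rank}(A-B)\le1$ if and only if $B=A(I+N)$ with $N\in\NN$. In this case the segment $[A,B]$ lies in $\SL$, and we call it a \emph{rank-one segment}.

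The \emph{lamination hull} $E^{lc}$ of a set $E\subset\SL$ consists of the matrices obtained from $E$ by adding rank-one segments finitely many times. We have
\begin{equation}\label{equiv}
(AEB)^{lc}=A\,E^{lc}B\qquad\text{for every }A,B\in\SL\,.
\end{equation}
A function $f\colon\Mtt\to\R$ is \emph{rank-one convex} if it is convex on all lines whose direction has rank one. The \emph{rank-one convex hull} $E^{rc}$ of a compact set $E$ is the set of all $F$ such that $f(F)\le0$ for every rank-one convex $f$ with $f\le0$ on $E$. For a general set $U$ we define $U^{rc}$ as the union of the hulls of its compact subsets.

\begin{lemma}\label{compact}
Let $\OO\subset\SL$ be open and let $\CC\subset\OO^{lc}$ be compact. Then there exists a compact set $\CC'\subset\OO$ such that $\CC\subset(\CC')^{lc}$.
\end{lemma}

\begin{proof}
Every $F\in\CC$ belongs to $E^{lc}$ for a finite set $E\subset\OO$. Let $H$ be a compact neighbourhood of $I$ in $\SL$ with $EH\subset\OO$. By \eqref{equiv} the neighbourhood $FH$ of $F$ is contained in $(EH)^{lc}$. Finitely many of these neighbourhoods cover $\CC$, and we take as $\CC'$ the union of the corresponding sets $EH$.
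\end{proof}

\medskip
\noindent{\bf Volume preserving maps.}
We fix a bounded connected open set $\Om\subset\R^3$ with Lipschitz boundary. The following theorem is the case of linear boundary data in \cite[Theorem~1.3]{Mul-Sve}.

\begin{theorem}\label{thm:MS}
Let $E\subset\SL$ be compact and let $U_j$, $j\ge1$, be uniformly bounded open subsets of $\SL$. Assume that $U_j\subset U_{j+1}^{rc}$ for every $j$ and that $\sup_{G\in U_j}{\rm dist}(G,E)\to0$. Then for every $F\in U_1$ there exists a Lipschitz map $u\colon\overline\Om\to\R^3$ such that $\nabla u\in E$ a.e.\ in $\Om$ and $u(x)=Fx$ on $\partial\Om$.
\end{theorem}

The next construction, due to Conti \cite{Con}, is needed only for the estimate of the dissipation in Theorem~\ref{thm:diss}. A map is called piecewise affine if it is affine on each of countably many disjoint open sets which cover almost all of $\Om$.

\begin{lemma}\label{lem:Conti}
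Let $[A,B]\subset\SL$ be a rank-one segment and let $F\in[A,B]$. There exist piecewise affine maps $u_j$, with uniformly bounded Lipschitz constants, such that $u_j(x)=Fx$ on $\partial\Om$, each $\nabla u_j$ takes finitely many values, all in $\SL$, and the measure of the set $\{\nabla u_j\notin\{A,B\}\}$ tends to zero.
\end{lemma}

\subsection{Mechanical preliminaries}
The set $\Om$ is the reference configuration of the crystal.

\medskip
\noindent{\bf The slip systems.}
We are given pairs $(s_i,m_i)$, $i=1,\dots,k$, of unit vectors in $\R^3$ with $s_i\cdot m_i=0$. No symmetry is assumed. For every $\gamma\in\R$ we set
\begin{equation}\label{defK}
S_i(\gamma):=I+\gamma\,s_i\otimes m_i\,,\qquad
K_\gamma:=\bigcup_{i=1}^k\SO\,S_i(\gamma)\,,\qquad
K:=\bigcup_{\gamma\in\R}K_\gamma\,.
\end{equation}
The sets $\SO S_i(\gamma)$ are called \emph{wells}, and the elements of $K\subset\SL$ are the \emph{single slip states}.

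\medskip
\noindent{\bf Admissible deformations.}
Given $F\in\SL$, we denote by $\A(F)$ the set of all Lipschitz maps $u\colon\overline\Om\to\R^3$ such that $\nabla u\in K$ a.e.\ in $\Om$ and $u(x)=Fx$ on $\partial\Om$. As the minors are null Lagrangians, every $u\in\A(F)$ satisfies
\begin{equation}\label{minors}
F=\frac1{|\Om|}\int_\Om\nabla u\,dx\,,\qquad
\cof F=\frac1{|\Om|}\int_\Om\cof\nabla u\,dx\,.
\end{equation}
By the Vitali theorem, almost all of any bounded open set can be covered by disjoint translated and dilated copies of $\Om$. Therefore $u$ can be transplanted to any such set, with the same linear boundary condition and the same distribution of the gradient.

\medskip
\noindent{\bf The dissipation.}
On $K_\gamma$ we have $|G|^2=3+\gamma^2$, so that the amount of slip is given by the function $W(G):=(|G|^2-3)^{1/2}$. Note that
\begin{equation}\label{MW}
M(G)\le1+W(G)\qquad\text{for every }G\in K\,.
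\end{equation}
The \emph{effective dissipation} is defined by
\begin{equation}\label{defWeff}
\Weff(F):=\inf_{u\in\A(F)}\frac1{|\Om|}\int_\Om W(\nabla u)\,dx\,,
\end{equation}
with the value $+\infty$ if $\A(F)$ is empty.

\section{The limit of infinite slip}\label{sec:limit}

In this section we describe the rescaled wells as $\gamma\to+\infty$, and we study lamination hulls in the limit geometry.

\subsection{Rescaling of the wells}
For $0<\e<1$ we set
\begin{equation}\label{defD}
\gamma_\e:=\e^{-1}-\e\,,\qquad D_\e:=\diag(\e^{-1},1,\e)\,.
\end{equation}
For every $\e\in\R$ let $Q_i^\e\in\SO$ be the matrix whose rows are
$$
\frac{m_i+\e s_i}{\sqrt{1+\e^2}}\,,\qquad s_i\times m_i\,,\qquad\frac{s_i-\e m_i}{\sqrt{1+\e^2}}\,.
$$
If $0<\e<1$, these are eigenvectors of $S_i(\gamma_\e)^TS_i(\gamma_\e)$ with eigenvalues $\e^{-2}$, $1$, $\e^2$. Hence
\begin{equation}\label{wells}
\SO\,S_i(\gamma_\e)=\SO\,D_\e Q_i^\e=D_\e\Gamma_\e Q_i^\e\,,
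\qquad\text{where }\Gamma_\e:=D_\e^{-1}\SO D_\e\,.
\end{equation}
To find the limit of the groups $\Gamma_\e$, for $y=(y_{21},y_{31},y_{32})\in\R^3$ and $\e\in\R$ we define
\begin{equation}\label{defLambda}
\Lambda_\e(y):=\exp\sum_{a>b}y_{ab}\big(e_a\otimes e_b-\e^{2(a-b)}e_b\otimes e_a\big)\,.
\end{equation}
This matrix depends smoothly on $(\e,y)$. For $0<\e<1$ it belongs to $\Gamma_\e$, because the term in parentheses equals $\e^{a-b}D_\e^{-1}(e_a\otimes e_b-e_b\otimes e_a)D_\e$.

Let $\LL$ be the group of lower triangular matrices in $\SL$ with diagonal entries $\pm1$. Every $L\in\LL$ can be written as $L=T\Lambda_0(y)$, where $T$ is a diagonal matrix in $\SO$. As $T\in\Gamma_\e$, the matrices $L_\e:=T\Lambda_\e(y)$ satisfy
\begin{equation}\label{approxL}
L_\e\in\Gamma_\e\,,\qquad L_\e\to L\quad\text{as }\e\to0^+.
\end{equation}

\subsection{Rank-one lines and the null cone}
For $X=(\ell,p)$ and $X'=(\ell',p')$ in $\R^3{\times}\R^3$ we set
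$$
\langle X,X'\rangle:=\ell\cdot p'+\ell'\cdot p\,,\qquad|X|_\infty:=\max\{|\ell|,|p|\}\,.
$$
The null cone of this nondegenerate symmetric bilinear form is
$$
\Sigma:=\{(\ell,p):\ell\cdot p=0\}\,,
$$
and $\Sigma\setminus\{0\}$ is a five-dimensional manifold. We define $\pi\colon\SL\to\Sigma\setminus\{0\}$ by
\begin{equation}\label{defpi}
\pi(G):=(G^Te_1,G^{-1}e_3)\,.
\end{equation}
In particular $\pi(Q_i^0)=(m_i,s_i)$. If $\pi(G)=(\ell,p)$, then $\ell\ne0$, $p\ne0$, and
\begin{equation}\label{piact}
\pi(GH)=(H^T\ell,H^{-1}p)\,,\qquad\pi(LG)=(L_{11}\ell,L_{33}\,p)
\end{equation}
for every $H\in\SL$ and $L\in\LL$. Conversely, if $\pi(G')=\pi(G)$, then $G'G^{-1}$ has first row $e_1$, third column $e_3$, and determinant one, so that
\begin{equation}\label{fibres}
\pi(G')=\pi(G)\quad\Longrightarrow\quad G'\in\LL\,G\,.
\end{equation}
Since $\e D_\e G\to e_1\otimes\ell$ and $\e(D_\e G)^{-1}\to p\otimes e_3$, we have
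\begin{equation}\label{size}
\e\,M(D_\e G)\to|\pi(G)|_\infty\qquad\text{as }\e\to0^+,
\end{equation}
uniformly on compact subsets of $\SL$.

Given $X=(\ell,p)\in\pi(\SL)$, we say that $V=(\xi,\zeta)$ is an \emph{admissible direction} at $X$ if $V\in\Sigma$, $\langle X,V\rangle=0$, and $\ell\cdot\zeta\ne0$.

\begin{lemma}\label{lines}
Let $G\in\SL$ and $X:=\pi(G)$. If $V$ is admissible at $X$, then there exists $N\in\NN$ such that
\begin{equation}\label{lift}
\pi(G(I+tN))=X+tV\qquad\text{for every }t\in\R\,.
\end{equation}
Moreover, every $V\in\Sigma$ with $\langle X,V\rangle=0$ is a limit of admissible directions at $X$.
\end{lemma}

\begin{proof}
Let $X=(\ell,p)$ and $V=(\xi,\zeta)$. If $V$ is admissible, we set $N:=(\ell\cdot\zeta)^{-1}\zeta\otimes\xi$. Then $N\in\NN$ and $N^T\ell=\xi$, while $Np=-\zeta$ because $\xi\cdot p=-\ell\cdot\zeta$. Thus \eqref{lift} follows from \eqref{piact}.

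Suppose now that $V\in\Sigma$, $\langle X,V\rangle=0$, and $\ell\cdot\zeta=0$. We use orthonormal coordinates in which $\ell=(\alpha,0,0)$ and $p=(0,0,\beta)$, with $\alpha,\beta>0$. Then $\zeta_1=\xi_3=0$ and $\xi_2\zeta_2=0$. For $t\ne0$ we replace $\zeta_1$ by $t\beta$ and $\xi_3$ by $-t\alpha$, and we replace $(\xi_2,\zeta_2)$ by a pair whose product is $t(\alpha\zeta_3-\beta\xi_1)$. As $\xi_2\zeta_2=0$, this pair can be chosen so that it tends to $(\xi_2,\zeta_2)$ as $t\to0$. The resulting directions are admissible at $X$ and converge to $V$.
\end{proof}

The following lemma provides five independent rank-one lines which lead from a given rotation to matrices whose image under $\pi$ is as small as we wish.

\begin{lemma}\label{five}
Let $Q\in\SO$ and $\theta>0$. There exist $N_1,\dots,N_5\in\NN$ such that
\begin{equation}\label{small}
|\pi(Q(I+N_j))|_\infty<\theta\qquad\text{for }j=1,\dots,5\,,
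\end{equation}
and the five vectors $\frac{d}{dt}\pi(Q(I+tN_j))|_{t=0}$ are linearly independent. Moreover, the map $\pi\colon\SL\to\Sigma\setminus\{0\}$ is open.
\end{lemma}

\begin{proof}
Assume first that $Q=I$, so that $X:=\pi(Q)=(e_1,e_3)$. The vectors
\begin{gather*}
Y_1:=(-e_3,e_1)\,,\qquad Y_2:=Y_1+X\,,\qquad Y_3:=Y_1+(e_2,0)\,,\\
Y_4:=Y_1+(0,e_2)\,,\qquad Y_5:=Y_1+(e_2,e_2+e_3)
\end{gather*}
are linearly independent, belong to $\Sigma$, and satisfy $\langle X,Y_j\rangle=0$. The second component of each $Y_j$ has scalar product one with $e_1$. Therefore, for every $\eta>0$ the directions $V_j:=\eta Y_j-X$ are admissible at $X$. Their span contains $V_2-V_1=\eta X$, hence all $Y_j$, and so they are linearly independent. The matrices $N_j$ given by Lemma~\ref{lines} satisfy $\pi(I+N_j)=\eta Y_j$, which yields \eqref{small} for small $\eta$.

For a general $Q$ we replace $N_j$ by $Q^TN_jQ$. Since $Q(I+tQ^TN_jQ)=(I+tN_j)Q$, the conclusion follows from \eqref{piact}. Finally, we have shown that the differential of $\pi$ has rank five at $I$. By \eqref{piact} the same is true at every point, so $\pi$ is open.
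\end{proof}

\subsection{The hull of an open invariant set}
We now come to the step where the spans of the directions and of the normals enter.

\begin{proposition}\label{limithull}
Let $\OO\subset\SL$ be an open set with $\LL\,\OO=\OO$. Assume that there exist $(\ell_i,p_i)\in\pi(\OO)$, $i=1,\dots,k$, and $\rho>0$ such that
\begin{equation}\label{rho}
\max_i|\ell_i\cdot e|\ge2\rho\quad\text{and}\quad\max_i|p_i\cdot e|\ge2\rho
\qquad\text{for every unit vector }e\,.
\end{equation}
Then $\OO^{lc}$ contains every $G\in\SL$ with $|\pi(G)|_\infty\le\rho$.
\end{proposition}

\begin{proof}
Let $Z$ be the set of all $X\in\Sigma\setminus\{0\}$ which have a neighbourhood $U$ such that $\pi^{-1}(U)\subset\OO^{lc}$. Note that $X$ is allowed to have one vanishing component, although such points are not in the image of $\pi$. By \eqref{fibres} we have $\pi^{-1}(\pi(\OO))=\OO$, and $\pi$ is open, hence $\pi(\OO)\subset Z$. By \eqref{equiv} the set $\OO^{lc}$ is invariant under $\LL$. It follows from \eqref{piact} that $Z$ is invariant under the change of sign of either component.

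We claim that
\begin{equation}\label{claim}
X_0,X_1\in Z\,,\quad\langle X_0,X_1\rangle=0\quad\Longrightarrow\quad[X_0,X_1]\setminus\{0\}\subset Z\,.
\end{equation}
Let $V:=X_1-X_0$ and $X:=X_0+tV\ne0$, with $0\le t\le1$. Then $X,V\in\Sigma$ and $\langle X,V\rangle=0$. Given a sequence $G_h\in\SL$ such that $Y_h:=\pi(G_h)\to X$, we have to show that $G_h\in\OO^{lc}$ for large $h$.

Since $\Sigma$ spans $\R^3{\times}\R^3$, there exists $X'\in\Sigma$ with $\langle X,X'\rangle\ne0$. For $Y\in\Sigma$ near $X$ the reflection
$$
T_Y(A):=A+\frac{\langle A,Y-X'\rangle}{\langle Y,X'\rangle}\,(Y-X')
$$
is an involution which preserves $\langle\cdot,\cdot\rangle$, exchanges $Y$ and $X'$, and depends continuously on $Y$. Hence $T_{Y_h}T_X$ maps $X$ to $Y_h$ and tends to the identity. The vectors $\tilde V_h:=T_{Y_h}T_XV$ belong to $\Sigma$, satisfy $\langle Y_h,\tilde V_h\rangle=0$, and converge to $V$. By Lemma~\ref{lines} we can find directions $V_h\to V$, admissible at $Y_h$, and corresponding matrices $N_h\in\NN$, for which
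$$
\pi(G_h(I-tN_h))=Y_h-tV_h\to X_0\,,\qquad
\pi(G_h(I+(1-t)N_h))=Y_h+(1-t)V_h\to X_1\,.
$$
As $X_0,X_1\in Z$, for large $h$ both $G_h(I-tN_h)$ and $G_h(I+(1-t)N_h)$ belong to $\OO^{lc}$. The matrix $G_h$ lies on the rank-one segment between them, and \eqref{claim} is proved.

Applying \eqref{claim} to $(\ell_i,p_i)$ and $(\ell_i,-p_i)$ we obtain $(\ell_i,0)\in Z$. Let
$$
Z_1:=\{\ell\in\R^3:(\ell,0)\in Z\}\cup\{0\}\,.
$$
The form $\langle\cdot,\cdot\rangle$ vanishes on $\R^3{\times}\{0\}$, so by \eqref{claim} the set $Z_1$ contains the segment joining any two of its nonzero points. Since $Z_1=-Z_1$, it contains also the segments with an endpoint at $0$, and is therefore convex. By \eqref{rho} the convex hull of the points $\pm\ell_i$ contains the closed ball with centre $0$ and radius $2\rho$. Thus $(\ell,0)\in Z$ whenever $0<|\ell|\le2\rho$. In the same way $(0,p)\in Z$ whenever $0<|p|\le2\rho$.

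If $\pi(G)=(\ell,p)$ and $|\pi(G)|_\infty\le\rho$, then $\pi(G)$ is the midpoint of $(2\ell,0)\in Z$ and $(0,2p)\in Z$, and $\langle(2\ell,0),(0,2p)\rangle=4\,\ell\cdot p=0$. By \eqref{claim} we have $\pi(G)\in Z$, which implies $G\in\OO^{lc}$.
\end{proof}

\section{Attainable deformations}\label{sec:main}

\subsection{Definitions and main result}

\begin{definition}\label{maindef}
A matrix $F\in\SL$ is \emph{attainable} if $\A(F)$ is not empty. The family of slip systems is \emph{spanning} if each of the sets $\{s_1,\dots,s_k\}$ and $\{m_1,\dots,m_k\}$ spans $\R^3$.
\end{definition}

\begin{theorem}\label{main}
The following conditions are equivalent:
\begin{itemize}
\item[(a)] the family of slip systems is spanning;
\item[(b)] there exists a constant $C$, depending only on the slip systems, such that for every $F\in\SL$ and every $\gamma\ge C\,M(F)$ there exists $u\in\A(F)$ with $\nabla u\in K_\gamma$ a.e.\ in $\Om$;
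\item[(c)] every $F\in\SL$ is attainable;
\item[(d)] every $F$ in a neighbourhood of $I$ in $\SL$ is attainable.
\end{itemize}
\end{theorem}

\begin{remark}
By \eqref{minors} and \eqref{MW}, a map as in (b) can exist only if $\gamma\ge M(F)-1$, so the linear dependence on $M(F)$ is optimal. Since $\det\nabla u=1$ and $(\nabla u)^{-1}$ is bounded, every $u\in\A(F)$ is a homeomorphism of $\Om$ onto $F\Om$ by \cite{Bal}.
\end{remark}

\subsection{Open sets next to the wells}
In this subsection and in the next one we assume that the family is spanning. By compactness there exists $\theta>0$ such that
\begin{equation}\label{theta}
\max_i|m_i\cdot e|\ge7\theta\quad\text{and}\quad\max_i|s_i\cdot e|\ge7\theta
\qquad\text{for every unit vector }e\,.
\end{equation}
For every $i$ let $N^i_1,\dots,N^i_5$ be the matrices given by Lemma~\ref{five} for $Q=Q_i^0$ and for this value of $\theta$. For $\mu\in\R^5$, $y\in\R^3$, and $\e\in\R$ we define
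\begin{equation}\label{defPhi}
P_i(\mu):=(I+\mu_1N^i_1)\cdots(I+\mu_5N^i_5)\,,\qquad
\Phi_i^\e(y,\mu):=\Lambda_\e(y)\,Q_i^\e P_i(\mu)\,.
\end{equation}
The map $P_i$ takes its values in $\SL$. It is affine in each variable $\mu_j$ separately, and its partial derivatives have rank one.

The differential of $\Phi_i^0\colon\R^3{\times}\R^5\to\SL$ at $(0,0)$ is invertible. Indeed, the three derivatives with respect to $y$ are linearly independent and lie in the kernel of $d\pi$ by \eqref{piact}, while the five derivatives with respect to $\mu$ have linearly independent images under $d\pi$.

Given $\delta>0$, let $J_\delta$ be the compact set of all $\mu\in\R^5$ with one coordinate equal to $1$ and the other four in $[0,\delta]$. By continuity and by \eqref{small} we can fix $\delta\in(0,\frac15)$ such that for every $i$
\begin{align}
&d\Phi_i^0(0,\mu)\text{ is invertible}&&\text{for every }\mu\in[0,\delta]^5,\label{delta1}\\
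&|\pi(Q_i^0P_i(\mu))-(m_i,s_i)|_\infty\le\theta&&\text{for every }\mu\in[0,\delta]^5,\label{delta2}\\
&|\pi(Q_i^0P_i(\mu))|_\infty<\theta&&\text{for every }\mu\in J_\delta\,.\label{delta3}
\end{align}
For $0<\e<1$ and $J\subset\R^5$ we set
\begin{equation}\label{defEB}
E_\e(J):=\bigcup_{i=1}^k\SO\,S_i(\gamma_\e)P_i(J)\,,\qquad
B_\e:=\{F\in\SL:M(F)\le\theta/\e\}\,.
\end{equation}
Note that $B_\e$ is compact and that $E_\e(\{0\})=K_{\gamma_\e}$. Finally, let $J^*:=(\delta/2,\delta)^5$ and
\begin{equation}\label{defO}
\OO:=\bigcup_{i=1}^k\LL\,Q_i^0P_i(J^*)\,.
\end{equation}
This set does not depend on $\e$. It is invariant under $\LL$, and it is open by \eqref{delta1}.

\begin{lemma}\label{transfer}
Let $\CC'\subset\OO$ be compact. For every sufficiently small $\e>0$ the following properties hold:
\begin{itemize}
\item[(i)] $E_\e((0,\tau)^5)$ is open for every $\tau\in(0,\delta]$;
\item[(ii)] $E_\e(J_\delta)\subset B_\e$;
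\item[(iii)] $\SO D_\e\,\CC'\subset E_\e(J^*)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{delta1}, for small $\e$ the differential $d\Phi_i^\e(0,\mu)$ is invertible for every $\mu\in[0,\delta]^5$. By \eqref{wells} the set $E_\e((0,\tau)^5)$ consists of the matrices $RD_\e\Phi_i^\e(0,\mu)$ with $R\in\SO$ and $\mu\in(0,\tau)^5$. As $\Lambda_\e(y)\in\Gamma_\e$, it contains also $RD_\e\Phi_i^\e(y,\mu)$ for every $y$. Hence (i) follows from the inverse function theorem. Property (ii) is a consequence of \eqref{wells}, \eqref{size}, and \eqref{delta3}.

If (iii) is false, there exist $\e_h\to0^+$ and $G_h\to G\in\CC'$ such that $D_{\e_h}G_h\notin E_{\e_h}(J^*)$. We write $G=L\,\Phi_i^0(0,\mu)$ with $L\in\LL$ and $\mu\in J^*$. If $L_\e$ is as in \eqref{approxL}, then $L_{\e_h}^{-1}G_h\to\Phi_i^0(0,\mu)$. By \eqref{delta1} the map $(\e,y,\mu')\mapsto(\e,\Phi_i^\e(y,\mu'))$ is a diffeomorphism near $(0,0,\mu)$. Therefore, for large $h$ we have $L_{\e_h}^{-1}G_h=\Phi_i^{\e_h}(y_h,\mu_h)$ with $\mu_h\in J^*$. This gives $G_h\in\Gamma_{\e_h}Q_i^{\e_h}P_i(J^*)$, and \eqref{wells} yields $D_{\e_h}G_h\in E_{\e_h}(J^*)$, a contradiction.
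\end{proof}

\subsection{The rank-one convex hull of the wells}
The rescaled balls $D_\e^{-1}B_\e$ do not remain in a compact set as $\e\to0$. The next lemma reduces their study to that of the fixed compact set
\begin{equation}\label{defC}
\CC:=\{\diag(\alpha,\beta/\alpha,1/\beta)\,Q:\ \alpha,\beta\in[\theta,3\theta],\ Q\in\SO\}\,.
\end{equation}

\begin{lemma}\label{split}
Every $F\in B_\e$ is the midpoint of a rank-one segment with endpoints in $\SO D_\e\,\CC$.
\end{lemma}

\begin{proof}
Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the singular values of $F$, and let $n$ be a unit eigenvector of $F^TF$ with eigenvalue $\lambda_2^2$, so that $|F^{-T}n|=1/\lambda_2$. Since $\lambda_1\lambda_2\lambda_3=1$, we have $\lambda_3\le1/\lambda_2\le\lambda_1$. Hence there exists a unit vector $a$, orthogonal to $n$, with $|Fa|=1/\lambda_2$. Let $t:=2\theta\lambda_2/\e$ and $F_\pm:=F(I\pm t\,a\otimes n)$. Then
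$$
F_\pm=F\pm t\,Fa\otimes n\,,\qquad F_\pm^{-1}=F^{-1}\mp t\,a\otimes F^{-T}n\,,
$$
and both rank-one terms have norm $2\theta/\e$. As $M(F)\le\theta/\e$, it follows that $\|F_\pm\|=\alpha_\pm/\e$ and $\|F_\pm^{-1}\|=\beta_\pm/\e$ with $\alpha_\pm,\beta_\pm\in[\theta,3\theta]$. The singular values of $F_\pm$ are therefore $\alpha_\pm/\e$, $\beta_\pm/\alpha_\pm$, and $\e/\beta_\pm$, so that $F_\pm\in\SO D_\e\,\CC$.
\end{proof}

\begin{proposition}\label{hull}
There exists $\e_0\in(0,1)$ such that for $0<\e\le\e_0$ properties {\rm(i)} and {\rm(ii)} of Lemma~\ref{transfer} hold and
\begin{equation}\label{rchull}
B_\e\cup E_\e([\tau,\delta]^5)\subset E_\e(\{(\tau,\dots,\tau)\})^{rc}
\qquad\text{for every }\tau\in[0,\delta/2]\,.
\end{equation}
In particular $B_\e\subset(K_{\gamma_\e})^{rc}$.
\end{proposition}

\begin{proof}
By \eqref{theta} and \eqref{delta2} the set $\OO$ satisfies the hypotheses of Proposition~\ref{limithull} with $\rho=3\theta$. For the matrices $G$ in \eqref{defC} we have $|\pi(G)|_\infty=\max\{\alpha,\beta\}\le3\theta$, hence $\CC\subset\OO^{lc}$. By Lemma~\ref{compact} there exists a compact set $\CC'\subset\OO$ with $\CC\subset(\CC')^{lc}$. We choose $\e_0$ so that the conclusions of Lemma~\ref{transfer} hold for this set when $\e\le\e_0$. From Lemma~\ref{split}, \eqref{equiv}, and property (iii) we obtain
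\begin{equation}\label{ballin}
B_\e\subset E_\e(J^*)^{lc}\,.
\end{equation}

Let us fix $\tau\in[0,\delta/2]$ and a rank-one convex function $f$ with $f\le0$ on $E_\e(\{(\tau,\dots,\tau)\})$. Replacing $f$ by its positive part, we may assume that $f\ge0$. As $f$ is continuous, $\omega:=\max_{B_\e}f$ is finite. Given $R\in\SO$ and $i$, the function
$$
g(\mu):=f\big(R\,S_i(\gamma_\e)P_i(\mu)\big)
$$
is convex in each variable, vanishes at $(\tau,\dots,\tau)$, and satisfies $g\le\omega$ on $J_\delta$ by (ii). Let $\mu\in[\tau,\delta]^5$, and let $\mu'$ and $\mu''$ be obtained from $\mu$ by replacing $\mu_j$ with $\tau$ and with $1$, respectively. Then $\mu''\in J_\delta$ and $\mu=(1-t)\mu'+t\mu''$ with $t=(\mu_j-\tau)/(1-\tau)\le\delta$. Therefore
$$
g(\mu)\le g(\mu')+\delta\omega\,.
$$
Using this inequality for the five coordinates, one after the other, we conclude that
\begin{equation}\label{contraction}
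f\le5\delta\omega\qquad\text{on }E_\e([\tau,\delta]^5)\,.
\end{equation}
Since $J^*\subset[\tau,\delta]^5$, from \eqref{ballin} and \eqref{contraction} we deduce that $\omega\le5\delta\omega$. As $5\delta<1$, this implies $\omega=0$. Thus $f$ vanishes on $B_\e$ and, by \eqref{contraction}, on $E_\e([\tau,\delta]^5)$. This proves \eqref{rchull}. The last statement is the case $\tau=0$.
\end{proof}

\subsection{Proof of the main theorem}
Assume (a), and let $C:=\max\{1/\e_0,1/\theta\}$. Given $F\in\SL$ and $\gamma\ge C\,M(F)$, let $\e\in(0,1)$ be the solution of $\gamma_\e=\gamma$. Since $1/\e>\gamma$, we have $\e\le\e_0$ and $M(F)<\theta/\e$. We define
$$
U_1:=\{G\in\SL:M(G)<\theta/\e\}\,,\qquad U_j:=E_\e((0,\delta/j)^5)\quad\text{for }j\ge2\,.
$$
These sets are uniformly bounded, and they are open by property (i) of Lemma~\ref{transfer}. As $P_i(0)=I$, we have $\sup_{G\in U_j}{\rm dist}(G,K_\gamma)\to0$. If $G\in U_j$, then $G$ belongs to the left-hand side of \eqref{rchull} for every sufficiently small $\tau>0$. For $0<\tau<\delta/(j+1)$ the set $E_\e(\{(\tau,\dots,\tau)\})$ is a compact subset of $U_{j+1}$. Hence $U_j\subset U_{j+1}^{rc}$. Since $F\in U_1$, Theorem~\ref{thm:MS} with $E=K_\gamma$ gives (b).

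It is obvious that (b) implies (c) and that (c) implies (d).

Suppose now that (a) fails. Then there exists a unit vector $e$ which is orthogonal to all $m_i$, or to all $s_i$. In the first case $|Ge|=1$ for every $G\in K$, so that $|Fe|\le1$ for every attainable $F$ by \eqref{minors}. In the second case we use the identity $\cof(RS_i(\gamma))=R(I-\gamma\,m_i\otimes s_i)$, valid for $R\in\SO$. It gives $|(\cof G)e|=1$ on $K$, hence $|(\cof F)e|\le1$ for every attainable $F$. The matrices
$$
F_\lambda:=\lambda\,e\otimes e+\lambda^{-1/2}(I-e\otimes e)\in\SL
$$
violate the first inequality for $\lambda>1$ and the second one for $0<\lambda<1$. As $F_\lambda\to I$ for $\lambda\to1$, condition (d) fails. The proof of Theorem~\ref{main} is complete. \qed

\subsection{Some consequences}
The original purpose of the von Mises criterion is to guarantee that the grains of a polycrystal can deform together, whatever their shapes and orientations. The spanning condition has the same effect.

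\begin{corollary}\label{poly}
Assume that the family of slip systems is spanning. Let $\Om_h$ be finitely or countably many disjoint open subsets of $\Om$ which cover almost all of $\Om$, and let $R_h\in\SO$. Then for every $F\in\SL$ and every $\gamma\ge C\,M(F)$ there exists a Lipschitz map $u$, with $u(x)=Fx$ on $\partial\Om$, such that for every $h$
$$
\nabla u\in\bigcup_{i=1}^k\SO\,(I+\gamma\,R_hs_i\otimes R_hm_i)\qquad\text{a.e.\ in }\Om_h\,.
$$
\end{corollary}

\begin{proof}
The set on the right-hand side is $K_\gamma R_h^T$. Since $M(FR_h)=M(F)$, we can apply Theorem~\ref{main} to $FR_h$ and transplant the solution to $R_h^T\Om_h$. If $v_h$ is the resulting map, we set $u(x):=v_h(R_h^Tx)$ in $\Om_h$, and $u(x):=Fx$ outside the union of these sets. The pieces equal $Fx$ on $\partial\Om_h$ and have uniformly bounded gradients, so $u$ is Lipschitz.
\end{proof}

In the deformations of Theorem~\ref{main}(b) the slip is large even when $F$ is close to a rotation. It can however be confined to a small part of the body, and this gives the following estimate.

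\begin{theorem}\label{thm:diss}
If the family of slip systems is spanning, there exists a constant $C'$ such that
\begin{equation}\label{twosided}
M(F)-1\le\Weff(F)\le C'\,(M(F)-1)\qquad\text{for every }F\in\SL\,.
\end{equation}
\end{theorem}

\begin{proof}
Since $\|\cof G\|=\|G^{-1}\|$ on $\SL$, the first inequality follows from \eqref{minors} and \eqref{MW}. By Theorem~\ref{main} we have
\begin{equation}\label{rough}
\Weff(F)\le C\,M(F)\,,
\end{equation}
so it is enough to prove the second inequality when $M(F)-1$ is small.

We first show that $\Weff$ is convex on rank-one segments. Let $F=(1-t)A+tB$ with $A\ne B$, and let $u_j$ be as in Lemma~\ref{lem:Conti}. On each set where $u_j$ is affine we insert a transplanted copy of an almost optimal deformation for the corresponding value of $\nabla u_j$. As there are finitely many such values, the new map is Lipschitz, and we obtain
$$
\Weff(F)\le\frac1{|\Om|}\int_\Om\Weff(\nabla u_j)\,dx\,.
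$$
The gradients $\nabla u_j$ are uniformly bounded and have mean value $F$, hence the volume fractions of $\{\nabla u_j=A\}$ and $\{\nabla u_j=B\}$ tend to $1-t$ and $t$. Using \eqref{rough} on the rest of $\Om$, we get $\Weff(F)\le(1-t)\Weff(A)+t\Weff(B)$.

The matrices $e_a\otimes e_b$ and $(e_a+e_b)\otimes(e_a-e_b)$, with $a\ne b$, belong to $\NN$ and span the trace free matrices. Let $H_1,\dots,H_8$ be a basis chosen among them. The map $\Psi(t):=(I+t_1H_1)\cdots(I+t_8H_8)$ is a diffeomorphism from a neighbourhood of $0$ in $\R^8$ onto a neighbourhood of $I$ in $\SL$. The function $\Weff\circ\Psi$ is nonnegative and convex in each variable, vanishes at $0$, and is bounded by a constant $C_1$ on $[-1,1]^8$. Arguing one coordinate at a time, as for \eqref{contraction}, we find $\Weff(\Psi(t))\le C_1\sum_j|t_j|$ on this cube. Therefore $\Weff(U)\le C_2\|U-I\|$ for $U\in\SL$ near $I$. If $F=RU$ is the polar decomposition of $F$, then $\Weff(F)=\Weff(U)$ and $\|U-I\|\le M(F)-1$. This concludes the proof of \eqref{twosided}.
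\end{proof}

\section{Some examples}\label{sec:ex}

The von Mises condition implies that the family is spanning. Indeed, if a unit vector $e$ is orthogonal to all $m_i$ or to all $s_i$, then every $s_i\otimes m_i$ is orthogonal to the trace free symmetric matrix $e\otimes e-\frac13I$. The following examples show that the converse is far from being true.

\medskip
\noindent{\bf Cubic crystals.}
The rotations of the cube act irreducibly on $\R^3$. Hence every nonempty family which is invariant under these rotations, up to the signs of $s_i$ and $m_i$, is spanning. This covers the fcc and bcc families. It covers also the $\{110\}\langle1\bar10\rangle$ systems of rock salt,
$$
s=\frac{e_a\mp e_b}{\sqrt2}\,,\qquad m=\frac{e_a\pm e_b}{\sqrt2}\,,\qquad a<b\,.
$$
Here the symmetric part of $s\otimes m$ is $\frac12(e_a\otimes e_a-e_b\otimes e_b)$, so the linearized theory allows only diagonal strains. At finite strain every $F\in\SL$ is attainable, and by Theorem~\ref{thm:diss} a small strain in any direction has a cost proportional to its size.

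\medskip
\noindent{\bf Hexagonal crystals.}
Assume that the family is invariant under the rotation by $\pi/3$ about a unit vector $c$. The only nontrivial invariant subspaces are $\R c$ and $c^\perp$. Moreover, if all normals are parallel to $c$, then all directions are orthogonal to $c$, and the same holds with the roles exchanged. Therefore every $F\in\SL$ is attainable if and only if at least one slip direction and at least one normal are not orthogonal to $c$.

\medskip
\noindent{\bf Three incompatible systems.}
A spanning family has at least three elements. We finally consider the family
\begin{equation}\label{cyclic}
(s_1,m_1)=(e_1,e_2)\,,\qquad(s_2,m_2)=(e_2,e_3)\,,\qquad(s_3,m_3)=(e_3,e_1)\,.
\end{equation}

\begin{theorem}\label{thm:ex}
Let $K_\gamma$ be the union of the three wells corresponding to \eqref{cyclic}, with $\gamma>0$. Then no two elements of $K_\gamma$ differ by a matrix of rank one. Nevertheless, for every $F\in\SL$ with $M(F)\le\gamma/C$ there exists a Lipschitz map $u$ such that $\nabla u\in K_\gamma$ a.e.\ in $\Om$ and $u(x)=Fx$ on $\partial\Om$.
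\end{theorem}

\begin{proof}
Two rotations which agree on a plane coincide, so there are no rank-one connections within a well. If $A-B=a\otimes n$, then the quadratic form associated with $A^TA-B^TB$ vanishes on the plane $n^\perp$, and is therefore degenerate. On the other hand
$$
S_1(\gamma)^TS_1(\gamma)-S_2(\gamma)^TS_2(\gamma)=
\begin{pmatrix}0&\gamma&0\\ \gamma&\gamma^2&-\gamma\\ 0&-\gamma&-\gamma^2\end{pmatrix}
$$
has determinant $\gamma^4\ne0$. The other pairs of wells are obtained by a cyclic permutation of the coordinates. This proves the first statement. The second one follows from Theorem~\ref{main}, since \eqref{cyclic} is spanning.
\end{proof}

\begin{remark}
In this example $K_\gamma^{lc}=K_\gamma$. Thus the rank-one convex hull in Proposition~\ref{hull} cannot be replaced by the lamination hull, and the deformations of Theorem~\ref{thm:ex} contain no planar interface between two regions with different constant gradients. The situation is different for two wells: if they have no rank-one connections, their rank-one convex hull reduces to the wells themselves, as proved in \cite{Dol-Kir-Mul-Sve}.
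\end{remark}

\end{document}
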